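\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\ul}{\mathrm{ul}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the endpoint decay of solutions to defocusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the energy-subcritical Cauchy problem
$$i\partial_tu+\Delta u=u|u|^\alpha,\qquad u(0)=\varphi\in H^1(\R^d).$$
Visciglia proved that $\|u(t)\|_{L^r}\to0$ for $2<r<\frac{2d}{d-2}$. For $d\ge2$ and $\alpha>\frac2d$ we show that $u(t)-e^{it\Delta}\varphi\to0$ in $W^{1,q}$ for some $q>2$, and that this fails for $\alpha\le\frac2d$. Hence, for $\alpha>\frac 2d$, every solution has uniform local energy decay and, if $d\ge3$, decays in the endpoint space $L^{\frac{2d}{d-2}}$. For every $\alpha$ we obtain the same two conclusions on a dense $G_\delta$ set of data. Finally, for $\frac2d<\alpha<\frac4d$, the data that scatter form a dense $G_\delta$ subset of $H^1$ ($d\ge2$) and of $L^2$ ($d\ge3$).
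\end{abstract}

\maketitle

\noindent We study the large time behaviour of the solutions to
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=F(u)\equiv u|u|^\alpha,\quad (t,x)\in\R\times\R^d,\qquad u(0)=\varphi\in H^1(\R^d),
\end{equation}
under the standing assumption
\begin{equation}\label{alpha}
0<\alpha<\frac4{d-2}\ \text{ if }d\ge3,\qquad 0<\alpha<\infty\ \text{ if }d=1,2.
\end{equation}
Set $2^*=\frac{2d}{d-2}$ if $d\ge3$ and $2^*=\infty$ if $d=1,2$. Problem \eqref{NLS} has a unique global solution $u\in C(\R;H^1)$, the map $\varphi\mapsto u(t)$ is continuous on $H^1$, and the quantities
$$M=\int|u|^2dx,\qquad E=\int\Big(|\nabla u|^2+\frac2{\alpha+2}|u|^{\alpha+2}\Big)dx$$
are conserved (see \cite{C}). The main theorem of Visciglia \cite{V}, stated there for the conjugate equation, asserts that every such solution satisfies
\begin{equation}\label{Vis}
\lim_{t\to\pm\infty}\|u(t)\|_{L^r}=0\qquad\text{for }2<r<2^*,
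\end{equation}
and also for $r=\infty$ when $d=1$. For $d\ge 3$ the exponent $r=2^*$, the largest one allowed by the regularity of the data, is reached in \cite{V} only when $\alpha>\frac4d$, by means of scattering.

Our aim is to reach this endpoint, and to go beyond it, where scattering is unknown or false. We write
$$w(t)=u(t)-e^{it\Delta}\varphi,\qquad \|f\|_{H^1_\ul}=\sup_{z\in\R^d}\|f\|_{H^1(Q(z))},$$
where $Q(z)$ is the unit cube centered at $z$, and $\Sigma=\{f\in H^1:|x|f\in L^2\}$. All results are stated for $t\to+\infty$. Passing to $\bar u(-t)$ gives the other time direction.

\begin{thm}\label{main}
Let $d\ge2$ and $\alpha>\frac2d$. There exists $q_*=q_*(d,\alpha)>2$ such that, for every $\varphi\in H^1$,
\begin{equation}\label{smooth}
\lim_{t\to\infty}\|w(t)\|_{W^{1,q}}=0\qquad\text{for }2<q<q_*.
\end{equation}
If $(d-2)\alpha<2$, one can take $q_*=2^*$. Moreover
\begin{equation}\label{local}
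\lim_{t\to\infty}\|u(t)\|_{H^1_\ul}=0,
\end{equation}
and consequently
\begin{equation}\label{end}
\lim_{t\to\infty}\|u(t)\|_{L^{\frac{2d}{d-2}}}=0\ \text{ if }d\ge3,\qquad
\lim_{t\to\infty}\|u(t)\|_{BMO}=0\ \text{ if }d=2.
\end{equation}
\end{thm}

The condition $\alpha>\frac2d$ is exactly what is needed for \eqref{smooth}.

\begin{thm}\label{sharp}
Let $d\ge2$ and $0<\alpha\le\frac2d$. For all $\varphi$ in a dense $G_\delta$ subset of $H^1$,
$$\limsup_{t\to\infty}\|w(t)\|_{W^{1,q}}=\infty\qquad\text{for every }q>2,$$
and, if $d\ge3$, also $\limsup_{t\to\infty}\|w(t)\|_{L^r}=\infty$ for every $r>2^*$.
\end{thm}

The next result covers the whole range \eqref{alpha}. It shows that the only possible obstruction to \eqref{local} and \eqref{end} is a loss of energy to infinite frequency, and that generically there is no such loss. We denote by $P_{>N}$ the Fourier projection on $\{|\xi|>N\}$.

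\begin{thm}\label{all}
Let $d\ge1$. For every $\varphi\in H^1$ there is a positive measure $\mu$ on $\R^d$ such that
\begin{equation}\label{mu}
\lim_{t\to\infty}\int f\Big(\frac x{2t}\Big)|u(t,x)|^2dx=\int f\,d\mu
\end{equation}
for every bounded continuous $f$. The number $\DD(\varphi)=E-\int|y|^2d\mu(y)$ satisfies
\begin{equation}\label{cascade}
\DD(\varphi)=\lim_{N\to\infty}\limsup_{t\to\infty}\|\nabla P_{>N}u(t)\|_{L^2}^2,
\end{equation}
\begin{equation}\label{defect}
\limsup_{t\to\infty}\big\|\nabla|u(t)|\big\|_{L^2}^2\le\DD(\varphi),\qquad
\limsup_{t\to\infty}\|u(t)\|_{H^1_\ul}^2\le\DD(\varphi).
\end{equation}
The set $\{\DD=0\}$ is a dense $G_\delta$ subset of $H^1$ containing $\Sigma$. For data in this set, \eqref{local} and \eqref{end} hold and $|u(t)|\to0$ in $\dot H^1$.
\end{thm}

In the short range case, generic decay can be upgraded to scattering. We say that $\varphi$ \emph{scatters in} $Y$ if $e^{-it\Delta}u(t)$ converges in the norm of $Y$ as $t\to\infty$.

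\begin{thm}\label{scat}
Let $\frac2d<\alpha<\frac4d$. Let $Y=H^1(\R^d)$ with $d\ge2$, or $Y=L^2(\R^d)$ with $d\ge3$. Then the data that scatter in $Y$ form a dense $G_\delta$ subset of $Y$.
\end{thm}

\begin{remark}
As far as we know, \eqref{end} was available for general $H^1$ data only through scattering, that is for $\alpha>\frac4d$ (\cite{GV}, \cite{N1}) and for $\alpha=\frac4d$ (\cite{D}). For $\varphi\in\Sigma$ it follows from the pseudoconformal law, for every $\alpha$. Theorem \ref{main} lowers the threshold from $\frac4d$ to $\frac2d$ with no weight, symmetry or smallness assumption.
\end{remark}

\begin{remark}
By Sobolev embedding, \eqref{smooth} gives the decay of $w(t)$ in $L^r$ for some $r>2^*$ when $d\ge3$. If $d=2$ and $\alpha>1$, or $d=3$ and $\frac23<\alpha<2$, then $q_*>d$, so $\|w(t)\|_{L^\infty}\to0$ for every $\varphi\in H^1$. In these cases $u(t)$ decays in a space $L^r$, $2<r\le\infty$, if and only if the free wave $e^{it\Delta}\varphi$ does. In particular $\|u(t)\|_{L^\infty}\to0$ for $\varphi\in H^s$ with $s>\frac d2$, although we use no bound on $\|u(t)\|_{H^s}$.
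\end{remark}

\begin{remark}
For $\frac2d<\alpha<\frac4d$, every $\varphi\in\Sigma$ scatters in $L^2$ by Tsutsumi and Yajima \cite{TY}, and in $H^1$ by Burq, Georgiev, Tzvetkov and Visciglia \cite[Theorem 1.1]{BGTV}. We use both results. Shen and Wu \cite{SW} obtained $L^2$ scattering under certain weights $|x|^s$ with $s<1$, and almost surely for a randomization of $L^2$ data; see also \cite{BT}. The weighted classes are meagre in $Y$, and almost sure results give no information on Baire category. We are not aware of an earlier proof of scattering on a residual subset of $H^1$ or $L^2$ in this range.
\end{remark}

\begin{remark}
The splitting of the Duhamel integral in Section 1 goes back to Lin and Strauss \cite{LS}. Smoothing of the Duhamel term on bounded time intervals, and refocusing data, appear in \cite{BPSS}. Testing against a free wave, as in Section 2, is the idea of Barab's nonscattering argument \cite{B}. The functional of Section 3 is a nonlinear version of Graf's propagation observable \cite{G}, and is related to the time dependent Morawetz weights of \cite{N1}. For data of finite variance, see \cite{CCH} for limits of the rescaled density and \cite{BGTV} for the decay of $(\nabla-i\frac x{2t})u$. Section 4 borrows from \cite{TY} and \cite{N2} the scheme of proving weak convergence first and then comparing norms.
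\end{remark}

\begin{remark}
Two natural statements are not proved here. The first is \eqref{end} for \emph{every} $\varphi\in H^1$ when $\alpha\le\frac2d$. By Theorem \ref{sharp} it cannot be reached through \eqref{smooth}. By Theorem \ref{all} a counterexample would have to send a positive amount of energy to infinite frequency, and we do not know whether this can happen. The second is that the exceptional set in Theorem \ref{scat} is empty.
\end{remark}

\noindent We now fix the notation and list the estimates to be used. We write $\|\cdot\|_q$ for the $L^q(\R^d)$ norm, $q'$ for the conjugate exponent, $\langle f,g\rangle=\int f\bar g$, and
$$\theta(q)=d\Big(\frac12-\frac1q\Big),\qquad \sigma=\alpha+2,\qquad p=\frac2{\theta(\sigma)}.$$
By \eqref{alpha}, $\theta(\sigma)<1$ and $p>2$. The dispersive and Strichartz estimates (see \cite{C}) give, for $2\le q\le\infty$ and any interval $I$,
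\begin{equation}\label{disp}
\|e^{it\Delta}f\|_q\le C|t|^{-\theta(q)}\|f\|_{q'},\qquad
\Big\|\int_Ie^{-is\Delta}G(s)\,ds\Big\|_2\le C\|G\|_{L^{p'}(I;L^{\sigma'})}.
\end{equation}
The conservation laws and the local theory \cite[Chapter 4]{C} give
\begin{equation}\label{bound}
\sup_{s\in\R}\Big(\|u(s)\|_{H^1}+\|u\|_{L^p((s,s+1);W^{1,\sigma})}\Big)\le C.
\end{equation}
For $d=2$, the interaction Morawetz estimate of \cite{CGT}, \cite{PV} gives
\begin{equation}\label{mor}
\|u\|_{L^4(\R;L^8)}\le C.
\end{equation}
The constants in \eqref{bound} and \eqref{mor} are uniform for $\varphi$ in bounded subsets of $H^1$. Finally,
\begin{equation}\label{ul}
\|f\|_{2^*}^{2^*}\le C\|f\|_{H^1_\ul}^{2^*-2}\|f\|_{H^1}^2\quad(d\ge3),\qquad
\|f\|_{BMO}\le C\|f\|_{H^1_\ul}\quad(d=2).
\end{equation}
The first inequality follows by summing Sobolev's inequality over a tiling by unit cubes. The second follows from Poincar\'e's inequality on cubes of side at most $1$, and from the Cauchy--Schwarz inequality on larger cubes. Thus \eqref{local} always implies \eqref{end}.

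\section{Proof of Theorem \ref{main}}

In this section $d\ge2$ and $\alpha>\frac2d$. For $t\ge1$ we write $w=w_{\rm near}+w_{\rm far}$, where
$$w_{\rm near}(t)=-i\int_{t-1}^te^{i(t-s)\Delta}F(u(s))\,ds,\qquad
w_{\rm far}(t)=-i\int_0^{t-1}e^{i(t-s)\Delta}F(u(s))\,ds.$$
Since $|\nabla F(u)|\le(\alpha+1)|u|^\alpha|\nabla u|$, H\"older's inequality gives
\begin{equation}\label{holder}
\|F(u)\|_{W^{1,q'}}\le C\|u\|_k^\alpha\|u\|_{W^{1,l}}\qquad\text{if }\frac1{q'}=\frac\alpha k+\frac1l.
\end{equation}
For $l=2$ the relation between the exponents reads $\theta(q)=d\alpha/k$.

\begin{lem}\label{near}
There is $q_*\in(2,2^*]$, depending only on $d$ and $\alpha$, such that $\|w_{\rm near}(t)\|_{W^{1,q}}\to0$ for $2\le q<q_*$. If $(d-2)\alpha<2$, one can take $q_*=2^*$.
\end{lem}

\begin{proof}
Put $\vartheta=\theta(\sigma)=2/p$ and $\delta(t)=\sup_{s\in[t-1,t]}\|u(s)\|_\sigma^\alpha$. By \eqref{Vis}, $\delta(t)\to0$. By \eqref{holder} with $q=k=l=\sigma$ and \eqref{bound},
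$$\|F(u)\|_{L^p((t-1,t);W^{1,\sigma'})}\le C\delta(t).$$
For $j\ge0$ let $w_j(t)$ be the part of $w_{\rm near}(t)$ that comes from $2^{-j-1}<t-s<2^{-j}$. The two estimates \eqref{disp} and H\"older's inequality in time give
$$\|w_j(t)\|_{H^1}\le C2^{-j(1-\vartheta)}\delta(t),\qquad
\|w_j(t)\|_{W^{1,\sigma}}\le C2^{j\vartheta}2^{-j(1-\vartheta/2)}\delta(t).$$
Interpolating, for $2\le q\le\sigma$,
$$\|w_j(t)\|_{W^{1,q}}\le C2^{-j(1-\vartheta-\theta(q)/2)}\delta(t).$$
This is summable in $j$ when $\theta(q)<2-2\vartheta$. The first claim follows, with $q_*$ defined by $\theta(q_*)=\min\{\vartheta,2-2\vartheta\}$.

Now assume $(d-2)\alpha<2$, so that $2<d\alpha<2^*$. If $q<2^*$ is close enough to $2^*$, then $\theta(q)<1$ and $k=d\alpha/\theta(q)\in(2,2^*)$. By \eqref{disp}, \eqref{holder} with $l=2$, and \eqref{Vis},
$$\|w_{\rm near}(t)\|_{W^{1,q}}\le C\sup_{s\in[t-1,t]}\|u(s)\|_k^\alpha\int_0^1\tau^{-\theta(q)}d\tau\longrightarrow0.$$
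Interpolation with the case $q=2$ gives all the exponents in $[2,2^*)$.
\end{proof}

\begin{lem}\label{far}
There is $q_0\in[2^*,\infty]$ such that $\|w_{\rm far}(t)\|_{W^{1,q_0}}\to0$.
\end{lem}

\begin{proof}
For a given $q_0$, set $g(s)=\|F(u(s))\|_{W^{1,q_0'}}$. By \eqref{disp},
\begin{equation}\label{conv}
\|w_{\rm far}(t)\|_{W^{1,q_0}}\le C\int_1^t\tau^{-\theta(q_0)}g(t-\tau)\,d\tau.
\end{equation}

\smallskip
\emph{First case: $d\ge3$.}
Suppose that $\alpha<\frac d{d-2}$. Since $d\alpha>2$, we can choose $k$ with
$$\max\{2,2\alpha\}<k<\min\{2^*,d\alpha\}.$$
Define $q_0$ by $\theta(q_0)=d\alpha/k\in(1,\frac d2)$. Then \eqref{holder} gives $g\le C\|u\|_k^\alpha\|u\|_{H^1}$.

If instead $\alpha\ge\frac d{d-2}$, then \eqref{alpha} forces $d=3$ and $3\le\alpha<4$. We take $q_0=\infty$ and $k=\alpha\sigma'\in(2,6)$. Then $\theta(q_0)=\frac32$ and $g\le C\|u\|_k^\alpha\|u\|_{W^{1,\sigma}}$.

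In both situations $\theta(q_0)>1$, so $q_0>2^*$. By \eqref{Vis} and \eqref{bound}, the function $\gamma(s)=\int_s^{s+1}g$ is bounded on $\R$ and tends to zero as $s\to\infty$. The right side of \eqref{conv} is at most
$$C\sum_{j\ge1}j^{-\theta(q_0)}\gamma(t-j-1),$$
which tends to zero by dominated convergence.

\smallskip
\emph{Second case: $d=2$.}
Take $q_0=\infty$, so that $\theta(q_0)=1$ and $g\le C\|u\|_{2\alpha}^\alpha$. Here $2<2\alpha<\infty$, and $u(s)$ is bounded in every $L^k$ with $2\le k<\infty$. Interpolation therefore gives $g(s)\le C\|u(s)\|_8^\eta$ for some $\eta>0$. Since $g$ is also bounded, \eqref{mor} yields
\begin{equation}\label{gm}
\|F(u)\|_{L^m(\R;W^{1,1})}\le C\qquad\text{for some }m=m(\alpha)\in(1,\infty),
\end{equation}
uniformly on bounded sets of data. The kernel $\tau^{-1}\mathbf 1_{\tau>1}$ belongs to $L^{m'}(\R)$. The convolution of an $L^m$ function with an $L^{m'}$ function vanishes at infinity, so the right side of \eqref{conv} tends to zero.
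\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $w(t)$ is bounded in $H^1$ by \eqref{bound}, and so is $w_{\rm near}(t)$ for large $t$, by Lemma \ref{near}. Hence $w_{\rm far}(t)$ is bounded in $H^1$ for large $t$. Interpolating with Lemma \ref{far}, we get $w_{\rm far}(t)\to0$ in $W^{1,q}$ for $2<q\le q_0$. Together with Lemma \ref{near}, this proves \eqref{smooth}.

For $q>2$ we have $\|f\|_{H^1_\ul}\le C\|f\|_{W^{1,q}}$, so $\|w(t)\|_{H^1_\ul}\to0$. Also $\|e^{it\Delta}\varphi\|_{H^1_\ul}\to0$. This follows from \eqref{disp} for Schwartz data, and in general by density, because $\|e^{it\Delta}f\|_{H^1_\ul}\le\|f\|_{H^1}$. This proves \eqref{local}, and \eqref{end} follows from \eqref{ul}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section $d\ge2$ and $\alpha\le\frac2d$, so that $\alpha\le1$. We write $w_\varphi$ to display the datum. The letter $X$ denotes either $W^{1,q}$ with $2<q<\infty$, or, when $d\ge3$, $L^r$ with $2^*<r<\infty$.

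\begin{lem}\label{example}
For every $\varepsilon>0$ there exist data $\varphi_N$ with $\|\varphi_N\|_{H^1}\le\varepsilon$ and times $T_N\to\infty$ such that $\|w_{\varphi_N}(T_N)\|_X\to\infty$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $G$ be the multiple of $e^{-|x|^2/4}$ for which $\psi=\partial_1G$ has $\|\psi\|_2=1$. With $\langle\tau\rangle=(1+\tau^2)^{1/2}$, the formula for the evolution of a Gaussian gives
$$|e^{i\tau\Delta}\psi(x)|=\langle\tau\rangle^{-d/2}|\psi(x/\langle\tau\rangle)|.$$
For $N\ge1$ and $T>0$ put
$$\nu=\frac\varepsilon{N\|\psi\|_{H^1}},\qquad \psi_N(x)=\nu N^{d/2}\psi(Nx),\qquad z(s)=e^{i(s-T)\Delta}\psi_N.$$
Let $u$ be the solution with datum $\varphi_N=z(0)$. Then $\|\varphi_N\|_{H^1}\le\varepsilon$ and $\|u(s)\|_2=\|z(s)\|_2=\nu$. Moreover
\begin{equation}\label{znorm}
\|z(s)\|_k=\nu\|\psi\|_k\,\lambda(T-s)^{\theta(k)},\qquad\lambda(\tau)=\frac N{\langle N^2\tau\rangle}.
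\end{equation}

Let $\kappa>0$ be a small constant, to be fixed in terms of $d$ and $\alpha$. Since $d\alpha/2\le1$, the function $\lambda^{d\alpha/2}$ is not integrable at infinity. We can therefore choose $T=T_N$ so that
\begin{equation}\label{kappa}
\nu^\alpha\int_0^{T}\lambda(\tau)^{d\alpha/2}d\tau=\kappa.
\end{equation}
Because $\lambda(\tau)\le\tau^{-1/2}$ and $\nu\to0$, we have $T_N\to\infty$.

Set $b=\frac2{1-\alpha}\in(2,\infty]$. Then $\theta(b)=d\alpha/2$, $b'=\frac2{1+\alpha}$, and
$$\|F(u)\|_{b'}=\nu^{\alpha+1},\qquad\|F(u)-F(z)\|_{b'}\le C\nu^\alpha\|u-z\|_2.$$
By \eqref{znorm} and \eqref{kappa}, $\nu^\alpha\int_0^T\|z\|_b\,ds=C\nu\kappa$. Duhamel's formula gives
\begin{equation}\label{pair}
\langle u(s),z(s)\rangle=\nu^2-i\int_0^s\langle F(u),z\rangle\,ds'.
\end{equation}
Hence, for $0\le s\le T$,
$$\|u(s)-z(s)\|_2^2=2\nu^2-2\Re\langle u(s),z(s)\rangle\le C\nu^2\kappa,$$
and consequently
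$$\int_0^T|\langle F(u)-F(z),z\rangle|\,ds\le C\nu^2\kappa^{3/2}.$$
On the other hand $\sigma\theta(\sigma)=d\alpha/2$, so
$$\int_0^T\langle F(z),z\rangle\,ds=\int_0^T\|z\|_\sigma^\sigma\,ds=\|\psi\|_\sigma^\sigma\,\nu^2\kappa.$$
Now fix $\kappa$ small. Since $w_{\varphi_N}(T)=u(T)-\psi_N$, formula \eqref{pair} at $s=T$ gives
$$|\langle w_{\varphi_N}(T),\psi_N\rangle|\ge c\nu^2,$$
with $c>0$ independent of $N$.

We have $\|\psi_N\|_{r'}=C\nu N^{-\theta(r)}$. Also $\psi_N=\partial_1G_N$, where $G_N(x)=\nu N^{d/2-1}G(Nx)$ has $\|G_N\|_{q'}=C\nu N^{-1-\theta(q)}$. By H\"older's inequality,
$$\|w_{\varphi_N}(T_N)\|_r\ge c\varepsilon N^{\theta(r)-1},\qquad
\|w_{\varphi_N}(T_N)\|_{W^{1,q}}\ge c\varepsilon N^{\theta(q)}.$$
The exponents are positive for $r>2^*$ and $q>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first recall that the flow is weakly continuous. Suppose that $\varphi_n\rightharpoonup\varphi$ in $H^1$. The corresponding solutions $u_n$ are bounded in $L^\infty(\R;H^1)\cap W^{1,\infty}(\R;H^{-1})$. By the Rellich and Ascoli theorems, every subsequence has a further subsequence that converges in $C_{\rm loc}(\R;L^\sigma_{\rm loc})$. The limit is a solution in $L^\infty(\R;H^1)$ with datum $\varphi$. Such a solution is unique \cite[Section 4.2]{C}, so $u_n(t)\rightharpoonup u(t)$ in $H^1$ for each $t$.

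It follows that, for each integer $K\ge1$, the set
$$A_K=\{\varphi\in H^1:\ \|w_\varphi(t)\|_X\le K\ \text{ for all }t\ge K\}$$
is weakly sequentially closed. It is also translation invariant. Suppose that it contains a closed ball with center $\varphi_0$ and radius $\varepsilon$. Let $\|\varphi\|_{H^1}\le\varepsilon$ and $|x_n|\to\infty$. Then $\varphi_0+\varphi(\cdot-x_n)\in A_K$, and so
$$A_K\ni\varphi_0(\cdot+x_n)+\varphi\rightharpoonup\varphi.$$
Thus $A_K$ contains the ball of radius $\varepsilon$ about the origin, which contradicts Lemma \ref{example}. Each $A_K$ is therefore closed and nowhere dense.

By Baire's theorem, $\limsup_{t\to\infty}\|w_\varphi(t)\|_X=\infty$ on a dense $G_\delta$ set. We intersect these sets over all rational $q$ and $r$. The remaining exponents follow by interpolation, since $w_\varphi(t)$ is bounded in $H^1$.
\end{proof}

\section{Proof of Theorem \ref{all}}

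Here $d\ge1$ and $\alpha$ is any exponent satisfying \eqref{alpha}. For $t>0$ set
$$y=\frac x{2t},\qquad\rho=|u|^2,\qquad J=\Im(\bar u\nabla u),\qquad Lu=\nabla u-iyu.$$
Note that $J-y\rho=\Im(\bar uLu)$. For a function $a=a(y)$ we write $a^\sharp=y\cdot\nabla a-a$. Weights and their derivatives are always evaluated at $y=x/2t$.

\begin{lem}\label{virial}
Let $a$ be smooth and real, with bounded derivatives of orders $1$ to $4$, and assume that $a^\sharp$ is constant outside a compact set. Then
$$\Phi_a(t)=2\int(\nabla a\cdot J-a^\sharp\rho)\,dx$$
satisfies, for $t>0$,
$$\Phi_a'=\frac2t\int\sum_{j,k}\partial_{jk}a\,\Re(\overline{L_ju}\,L_ku)\,dx
+\frac\alpha{(\alpha+2)t}\int\Delta a\,|u|^{\alpha+2}dx-\frac1{8t^3}\int\Delta^2a\,\rho\,dx.$$
\end{lem}

\begin{proof}
We use the local conservation laws
$$\partial_t\rho=-2\operatorname{div}J,\qquad
\partial_tJ_k=-2\sum_j\partial_j\Re(\partial_j\bar u\,\partial_ku)+\frac12\partial_k\Delta\rho-\frac\alpha{\alpha+2}\partial_k|u|^{\alpha+2}.$$
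As in the usual localized virial identity, for $H^1$ solutions they may be tested against weights which are bounded together with the derivatives involved. Let $H$ be the Hessian of $a$. The field $Hy=\nabla a^\sharp$ has compact support, and $\partial_ty=-y/t$. Hence
\begin{align*}
\frac d{dt}\,2\int\nabla a\cdot J={}&-\frac2t\int Hy\cdot J+\frac2t\int\sum_{j,k}H_{jk}\Re(\partial_j\bar u\,\partial_ku)\\
&+\frac\alpha{(\alpha+2)t}\int\Delta a\,|u|^{\alpha+2}-\frac1{8t^3}\int\Delta^2a\,\rho,\\
\frac d{dt}\,2\int a^\sharp\rho={}&-\frac2t\int(Hy\cdot y)\rho+\frac2t\int Hy\cdot J.
\end{align*}
We subtract, and use
$$\sum_{j,k}H_{jk}\Re(\overline{L_ju}\,L_ku)=\sum_{j,k}H_{jk}\Re(\partial_j\bar u\,\partial_ku)-2Hy\cdot J+(Hy\cdot y)\rho.\qedhere$$
\end{proof}

Fix a smooth $\omega:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $A$ by $A''=\omega$ and $A(0)=A'(0)=0$. For $R\ge1$ put $a_R(y)=R^2A(|y|/R)$. This function is convex, satisfies the hypotheses of Lemma \ref{virial}, and equals $|y|^2/2$ for $|y|\le R$. Moreover $|\Delta^2a_R|\le C$ uniformly in $R$, and
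\begin{equation}\label{aR}
0\le2a_R\le|y|^2,\qquad|\nabla a_R|\le2R,\qquad|\nabla a_R|^2\le2a_R^\sharp\le|y|^2.
\end{equation}
The last two inequalities hold because $(sA'-A-\frac12A'^2)'=\omega\,(s-A')\ge0$ and $(sA'-A)'=s\omega\le s$.

\begin{proof}[Proof of Theorem \ref{all}]
\emph{First step: a monotone quantity.} Put $\EE_R(t)=E-\Phi_{a_R}(t)$. Completing the square,
\begin{equation}\label{ER}
\EE_R(t)=\int\Big(|\nabla u-i\nabla a_R\,u|^2+\frac2{\alpha+2}|u|^{\alpha+2}+(2a_R^\sharp-|\nabla a_R|^2)\rho\Big)dx.
\end{equation}
All three terms are nonnegative, by \eqref{aR}. By Lemma \ref{virial} and convexity, there is a constant $C_0$ independent of $R$ and $\varphi$ such that
\begin{equation}\label{mono}
\frac d{dt}\Big(\EE_R(t)+\frac{C_0M}{t^2}\Big)\le-\frac1t\int_{|y|\le R}\Big(2|Lu|^2+\frac{d\alpha}{\alpha+2}|u|^{\alpha+2}\Big)dx.
\end{equation}
Hence $\ell_R=\lim_{t\to\infty}\EE_R(t)\ge0$ exists, and for every $R$
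\begin{equation}\label{prop}
\int_1^\infty\int_{|y|\le R}\big(|Lu|^2+|u|^{\alpha+2}\big)\,dx\,\frac{dt}t<\infty.
\end{equation}
Since $\int_n^\infty dt/t=\infty$, we can choose $t_n\ge n$ such that
\begin{equation}\label{tn}
\int_{|y|\le n}|Lu|^2dx\le\frac1n\qquad\text{at }t=t_n.
\end{equation}

\smallskip
\emph{Second step: the measure $\mu$.} Let $f\in C_0^\infty$ be real. By Lemma \ref{virial} and \eqref{prop}, $\Phi_f'$ is integrable on $(1,\infty)$, so $\Phi_f(t)$ has a limit. The continuity equation gives
$$\frac d{dt}\Big(t\int f(y)\rho\,dx\Big)=\frac12\Phi_f(t).$$
Therefore $\int f(y)\rho\,dx$ converges. The limit is a positive functional of $f$, and defines $\mu$.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ for $|x|\le\frac12$ and $\zeta=1$ for $|x|\ge1$. By \eqref{bound}, $|\frac d{ds}\int\zeta(x/\Lambda)\rho(s)\,dx|\le C/\Lambda$. Integrating over $(0,t)$ with $\Lambda=2Kt$, we find
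$$\int_{|y|\ge K}\rho(t)\,dx\le\int_{|x|\ge Kt}|\varphi|^2dx+\frac CK.$$
This tightness extends \eqref{mu} to all bounded continuous $f$.

\smallskip
\emph{Third step: a formula for $\DD$.} Let $\chi_K(y)=\chi(y/K)$, where $\chi\in C_0^\infty$ is radially nonincreasing and equals $1$ on the unit ball. We have
$$\frac12\Phi_{a_R}=\int\chi_K\nabla a_R\cdot\Im(\bar uLu)+\int\chi_Ka_R\,\rho+\int(1-\chi_K)(\nabla a_R\cdot J-a_R^\sharp\rho).$$
Along $t_n$, the first term tends to zero by \eqref{tn}, and the second tends to $\int\chi_Ka_R\,d\mu$. The third is bounded by $C_R(\int(1-\chi_K)\rho)^{1/2}$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
$$\ell_R=E-2\int a_R\,d\mu.$$
Now $0\le2a_R\le|y|^2$ and $2a_R\to|y|^2$ pointwise. Since $\ell_R\ge0$, Fatou's lemma gives $\int|y|^2d\mu\le E$. It follows that $\ell_R\ge\DD(\varphi)\ge0$ and $\ell_R\to\DD(\varphi)$ as $R\to\infty$. In view of \eqref{mono},
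\begin{equation}\label{inf}
\DD(\varphi)=\inf_{R\ge1,\ t\ge1}\Big(\EE_R(t)+\frac{C_0M}{t^2}\Big).
\end{equation}

\smallskip
\emph{Fourth step: proof of \eqref{cascade} and \eqref{defect}.} Almost everywhere we have $|\nabla|u||\le|\nabla u-i\nabla a_R\,u|$. Hence \eqref{ER} and \eqref{aR} give
$$\|\nabla|u|\|_2\le\EE_R^{1/2},\qquad
\|u\|_{H^1_\ul}\le\EE_R^{1/2}+(2R+1)\sup_z\|u\|_{L^2(Q(z))}.$$
The last supremum is at most $\|u(t)\|_\sigma$, which tends to zero by \eqref{Vis}. Letting $t\to\infty$ and then $R\to\infty$ proves \eqref{defect}.

Next, $\|\nabla a_R\,u\|_{H^1}\le C_R$ for $t\ge1$, and so
$$\|\nabla P_{>N}u\|_2\le\EE_R^{1/2}+C_R/N.$$
Thus the right side of \eqref{cascade} is at most $\ell_R$ for every $R$, hence at most $\DD(\varphi)$.

For the reverse inequality, let $P_{\le N}=1-P_{>N}$. Then
$$\|\nabla P_{\le N}u\|_2\le\|\nabla_x(\chi_Ku)\|_2+N\|(1-\chi_K)u\|_2,$$
$$\nabla_x(\chi_Ku)=\chi_KLu+iy\chi_Ku+\frac1{2t}(\nabla\chi_K)u.$$
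Using \eqref{tn} and \eqref{mu}, and then letting $K\to\infty$, we get
$$\limsup_{n\to\infty}\|\nabla P_{\le N}u(t_n)\|_2^2\le\int|y|^2d\mu.$$
By \eqref{Vis}, $\|\nabla u(t)\|_2^2\to E$. Therefore $\liminf_n\|\nabla P_{>N}u(t_n)\|_2^2\ge\DD(\varphi)$ for each $N$, which proves \eqref{cascade}.

\smallskip
\emph{Fifth step: genericity.} For fixed $R$ and $t$, the quantity $\EE_R(t)+C_0M/t^2$ is a continuous function of $\varphi\in H^1$. By \eqref{inf}, $\DD$ is upper semicontinuous. Hence $\{\DD=0\}=\bigcap_n\{\DD<1/n\}$ is a $G_\delta$ set.

Let $\varphi\in\Sigma$, so that $u\in C(\R;\Sigma)$. By \eqref{aR} and dominated convergence,
$$\lim_{R\to\infty}\EE_R(t)=\EE_\infty(t)\equiv\|Lu\|_2^2+\frac2{\alpha+2}\|u\|_\sigma^\sigma.$$
The pseudoconformal law \cite[Section 7.2]{C} can be written as
$$\EE_\infty'=-\frac2t\|Lu\|_2^2-\frac{d\alpha}{(\alpha+2)t}\|u\|_\sigma^\sigma\le-\frac{\min\{2,d\alpha/2\}}t\,\EE_\infty.$$
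Thus $\EE_\infty(t)\to0$, and \eqref{inf} gives $\DD(\varphi)=0$. Since $\Sigma$ is dense in $H^1$, so is $\{\DD=0\}$. The last assertion of the theorem follows from \eqref{defect} and \eqref{ul}.
\end{proof}

\section{Proof of Theorem \ref{scat}}

For $\alpha<\frac4d$, problem \eqref{NLS} is globally well posed in $L^2$, the mass is conserved, and $\sup_s\|u\|_{L^p((s,s+1);L^\sigma)}$ is bounded on bounded subsets of $L^2$ (see \cite{T} and \cite[Section 4.6]{C}). Note also that $p>\sigma$ in this range.

\begin{lem}\label{weak}
Under the hypotheses of Theorem \ref{scat}, for every $\varphi\in Y$ the weak limit $\Omega\varphi$ of $e^{-it\Delta}u(t)$ exists in $Y$. The function $\varphi\mapsto\|\Omega\varphi\|_Y$ is lower semicontinuous on $Y$.
\end{lem}

\begin{proof}
Let $\psi$ be a Schwartz function. Then
$$\langle e^{-it\Delta}u(t),\psi\rangle=\langle\varphi,\psi\rangle-i\int_0^t\langle F(u(s)),e^{is\Delta}\psi\rangle\,ds.$$
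We claim that the integral converges as $t\to\infty$, uniformly for $\varphi$ in bounded subsets of $Y$.

\smallskip
\emph{First case: $d\ge3$.} If $\alpha\le1$, we apply \eqref{disp} with $q=\frac2{1-\alpha}$. The integrand is at most $C_\psi M^{(\alpha+1)/2}s^{-d\alpha/2}$, and $d\alpha/2>1$.

If $\alpha>1$, then $d=3$ and $|u|^{\alpha+1}\le|u|^2+|u|^\sigma$. The integrand is at most $C_\psi s^{-3/2}(M+\|u(s)\|_\sigma^\sigma)$. Since $p>\sigma$, the integrals of $\|u(s)\|_\sigma^\sigma$ over unit intervals are uniformly bounded, and the claim follows.

\smallskip
\emph{Second case: $d=2$.} Here $Y=H^1$, and the integrand is at most $C_\psi s^{-1}\|F(u(s))\|_1$. By \eqref{gm}, its integral over $(T,\infty)$ is at most $C_\psi T^{-1/m}$.

\smallskip
The claim is proved. Since $e^{-it\Delta}u(t)$ is bounded in $Y$, the weak limit $\Omega\varphi$ exists. For each $\psi$, the function $\varphi\mapsto\langle\Omega\varphi,\psi\rangle$ is a locally uniform limit of continuous functions, so it is continuous. Finally, $\|\Omega\varphi\|_Y$ is the supremum of $|\langle\Omega\varphi,\psi\rangle|$ over the Schwartz functions $\psi$ in the unit ball of the dual space $L^2$ or $H^{-1}$. Hence it is lower semicontinuous.
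\end{proof}

\begin{proof}[Proof of Theorem \ref{scat}]
Put $\mathcal N(\varphi)=M$ if $Y=L^2$, and $\mathcal N(\varphi)=M+E$ if $Y=H^1$. This is a continuous function on $Y$. By the conservation laws, and by \eqref{Vis} when $Y=H^1$, we have $\|u(t)\|_Y^2\to\mathcal N(\varphi)$. Weak convergence in the Hilbert space $Y$ then gives
$$\lim_{t\to\infty}\|e^{-it\Delta}u(t)-\Omega\varphi\|_Y^2=\mathcal N(\varphi)-\|\Omega\varphi\|_Y^2.$$
The right side is nonnegative, is upper semicontinuous by Lemma \ref{weak}, and vanishes exactly when $\varphi$ scatters in $Y$. The scattering data therefore form a $G_\delta$ set. By \cite{TY} and \cite[Theorem 1.1]{BGTV} this set contains $\Sigma$, which is dense in $Y$.
\end{proof}

\end{document}
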